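\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\MSO}{MSO$^\sim$}
\newcommand{\FO}{FO$^\sim$}
\newcommand{\mem}{\mathsf{mem}}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\para}[1]{\par\medskip\noindent\textbf{#1.}\ }

\title[Rigid guards and orbit-finite monoids]
      {Rigid guards and orbit-finite monoids: a short proof}
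\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colcombet, Ley and Puppis proved that monadic second-order logic with rigidly
guarded data tests defines exactly the data languages recognized by orbit-finite
monoids, and that its first-order fragment corresponds to the aperiodic ones.
We give a short, self-contained proof of both equivalences, including their
effectiveness. Both directions rest on one counting lemma: a rigid guard can
link only boundedly many positions of a factor to positions outside it.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In a data word, every position carries a letter from a finite alphabet and a
value from an infinite set. A data language is a set of data words that is
invariant under renaming the values. Three typical conditions on a data word are:
\begin{itemize}
\item[$L_1$:] \emph{some two adjacent positions have equal values};
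\item[$L_2$:] \emph{the first value equals the last one};
\item[$L_3$:] \emph{all values are distinct}.
\end{itemize}
Boja\'nczyk \cite{Boj11,Boj13} proposed orbit-finite data monoids as the
counterpart of finite monoids for such languages. They recognize $L_1$ and $L_2$,
but not $L_3$. Monadic second-order logic with a predicate $x\sim y$ for equality
of values defines all three, so it is too strong to match these monoids.
Colcombet, Ley and Puppis found the right restriction. A test may occur only in
the form $\alpha(x,y)\wedge x\sim y$, where the guard $\alpha$ is \emph{rigid},
meaning that it defines a partial bijection between positions.

\begin{theorem}[{\cite[Sections 4 and 5]{CLP15}}]\label{thm:main}
A data language is definable in rigidly guarded \MSO{} if and only if it is
recognized by an orbit-finite data monoid. It is definable in rigidly guarded
\FO{} if and only if it is recognized by an aperiodic orbit-finite data monoid.
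All four translations are effective.
\end{theorem}

The original proof and its algebraic preparation fill most of a 56-page paper.
Much of the work goes into maintaining two strong invariants. From formulas to
monoids, all morphisms must be kept ``projectable''. From monoids to formulas,
the orbit and the memorable values of a factor must be computed by formulas that
are rigid in many variables. This suggests a question:
\begin{quote}\em
How much of this machinery does the theorem need?
\end{quote}
We show that neither invariant is needed. The only consequence of rigidity that
matters is that few guarded tests can cross the boundary of a factor.

\para{Related work}
Theorem~\ref{thm:main} extends the theorems of B\"uchi \cite{Buc60} and of
Sch\"utzenberger, McNaughton and Papert \cite{Sch65,MP71}. Boja\'nczyk
\cite{Boj11,Boj13} developed Green's relations for data monoids and related
aperiodicity to first-order logic with unguarded tests. Orbit-finite monoids were
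later characterized by single-use automata \cite{BS20,Ste24} and studied
topologically \cite{BMU23}. These works quote the logical characterization from
\cite{CLP15}, and we know of no other proof of it. A logic for the larger class
of nondeterministic register automata is given in \cite{Pio26}.

Several ingredients below come from earlier work. From \cite{CLP15} we take the
presentation of monoids by finite restrictions and the outline of
Section~\ref{sec:m2l}: a Sch\"utzenberger-style induction, based on minimal
intervals, in which formulas locate the relevant data values.
Lemmas~\ref{lem:green}, \ref{lem:ends} and~\ref{lem:local} are versions of results
in that paper, and we prove them here. The proof of Lemma~\ref{lem:ends} is
different, whereas Lemma~\ref{lem:local} keeps their recolouring argument.
Lemma~\ref{lem:count} is a count in the style of the composition method
\cite{She75}, and the way it uses rigidity is close to the ``$0$-reduced''
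morphisms of \cite{CLP15}. Finally, Boja\'nczyk and Stefa\'nski \cite{BS20}
already obtain orbit-finiteness from a bound on supports, for two-way single-use
automata.

\para{Contributions and structure of the paper}
The simplification comes from four changes.
\begin{enumerate}
\item One counting lemma serves both directions. It bounds the memories in the
syntactic monoid directly, so no monoid is built by induction on formulas. It
also replaces the sub-definability lemma of \cite{CLP15}.
\item We separate \emph{locating} data values from \emph{comparing} them.
Locating needs no rigidity, so the invariant of the converse direction can speak
of arbitrary intervals. Term-based presentations and rigid formulas with many
variables disappear.
\item In the non-aperiodic case, each word is cut into blocks greedily, and a
finite automaton reads the equalities between adjacent blocks. This replaces the
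rigidly traversable factorizations and the guessing of a recoloured word.
\item The structure theory needed for groups reduces to a one-paragraph lemma,
with no Sch\"utzenberger groups or data groups.
\end{enumerate}
Section~\ref{sec:monoids} contains the algebra, and Section~\ref{sec:logic} the
logic and the counting lemma. Sections~\ref{sec:l2m} and~\ref{sec:m2l} prove the
two directions of Theorem~\ref{thm:main}. Besides elementary facts on nominal
sets, we rely only on two classical results about finite alphabets, stated in
Section~\ref{sec:logic}.

\section{Nominal sets and data monoids}\label{sec:monoids}

Fix a countably infinite set $D$ of data values and a finite alphabet $A$. Put
$\Sigma=D\times A$, and $\Sigma_C=C\times A$ for $C\subseteq D$. Data words are
elements of $\Sigma^*$. A \emph{renaming} is a permutation of $D$ that moves
finitely many values, and it \emph{fixes} a set of values if it fixes each of
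them.

Suppose that renamings act on a set. A set $C\subseteq D$ \emph{supports} an
element $s$ if $\pi s=s$ for every renaming $\pi$ that fixes $C$. The set is
\emph{nominal} if all its elements have finite supports, and
\emph{orbit-finite} if it also has finitely many orbits. A subset is
\emph{equivariant} if it is a union of orbits, and a function is equivariant if it
commutes with renamings. We use the following standard facts \cite{Pit13,Boj13}.
\begin{itemize}
\item Every element $s$ of a nominal set has a least finite support, its
\emph{memory} $\mem(s)$. The element $\pi s$ depends only on the restriction of
$\pi$ to $\mem(s)$, and $\mem(\pi s)=\pi\,\mem(s)$. If $f$ is equivariant, then
$\mem(f(s))\subseteq\mem(s)$.
\item In an orbit-finite set, memories have bounded size, and each finite set of
values supports only finitely many elements. Finite products of orbit-finite sets
are orbit-finite.
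\end{itemize}

A \emph{data monoid} is a nominal set with an equivariant monoid structure. It is
\emph{aperiodic} if every element $s$ satisfies $s^e=s^{e+1}$ for some $e$.
Morphisms of data monoids are required to be equivariant. A \emph{data language}
is an equivariant set $L\subseteq\Sigma^*$. It is \emph{recognized} by $M$ if
$L=h^{-1}(F)$ for a morphism $h:\Sigma^*\to M$ and an equivariant $F\subseteq M$.
The syntactic congruence of a data language is preserved by renamings, so its
syntactic monoid is a data monoid that recognizes it.

\subsection{Finite restrictions}\label{sec:restr}

For $C\subseteq D$, let $M|_C$ be the submonoid of all $s\in M$ with
$\mem(s)\subseteq C$.

\begin{lemma}\label{lem:restr}
Let $h:\Sigma^*\to M$ be a surjective morphism onto a data monoid whose memories
have size at most $k$, where $k\ge1$. Let $C\subseteq D$ be finite with $|C|>k$.
\begin{enumerate}
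\item The set $h(\Sigma_C^*)$ meets every orbit of $M$ and equals $M|_C$.
\item If $h$ is the syntactic morphism of $L$ and $|C|\ge4k$, then $M|_C$ is the
syntactic monoid of the language $L\cap\Sigma_C^*$ over $\Sigma_C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We show by induction on $|w|$ that the orbit of $h(w)$ meets $h(\Sigma_C^*)$.
This is clear for the empty word. Let $w=u\,(d,a)$. After renaming $w$, we may
assume that $h(u)=h(u')$ with $u'\in\Sigma_C^*$. If $d\in C$, we are done.
Otherwise pick $c\in C\setminus\mem(h(u))$. The transposition $(c\ d)$ fixes
$h(u)$, so it maps $h(w)$ to $h(u'(c,a))$.

Clearly $h(\Sigma_C^*)\subseteq M|_C$. Conversely, write $s\in M|_C$ as
$\pi h(w)$ with $w\in\Sigma_C^*$. Since $\pi$ maps $\mem(h(w))\subseteq C$ into
$C$, it agrees on that set with a permutation $\pi'$ of $C$. Hence $s=h(\pi'w)$.

(2) By (1), it suffices to separate any two distinct $s,s'\in M|_C$ by a context
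from $M|_C$. There are $p,q\in M$ such that exactly one of $psq$ and $ps'q$ is in
$h(L)$. As $|C|\ge4k$, some renaming that fixes $\mem(s)\cup\mem(s')$ moves both
$p$ and $q$ into $M|_C$.
\end{proof}

As in \cite{CLP15}, algorithms handle an orbit-finite $M$ through a finite
restriction. They are given a bound $k$ on memories, a finite set $C$ with
$|C|>2k$, and the finite monoid $M|_C$ with the action of the permutations of $C$.
A morphism is given by the images of the letters of $\Sigma_C$, and an equivariant
set by its intersection with $M|_C$. Memories can be read off from these data,
since a value $d\in C$ lies in $\mem(s)$ exactly when more than $k$ of the
transpositions $(d\ e)$, $e\in C$, move $s$. Any two elements of $M$ can be renamed
into $M|_C$ simultaneously, and then compared or multiplied there. Hence the
restriction to any larger finite set is computable.

\subsection{Ranks and memorable values}

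Let $M$ be an orbit-finite data monoid. Call $t$ a \emph{factor} of $s$ if
$s\in MtM$. The \emph{rank} $\rk(s)$ is the number of orbits that contain a factor
of $s$. It lies between $1$ and the number of orbits of $M$, and it is invariant
under renamings. If $t$ is a factor of $s$, then $\rk(t)\le\rk(s)$.

\begin{lemma}\label{lem:green}
Let $p,s\in M$.
\begin{enumerate}
\item Suppose that $\rk(p)=\rk(s)$. If $p\in sM$, then $pM=sM$. If $p\in Ms$, then
$Mp=Ms$.
\item If $M$ is aperiodic, $pM=sM$ and $Mp=Ms$, then $p=s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By symmetry, consider $p=st$. Every orbit counted by $\rk(s)$ is counted by
$\rk(p)$, so the two ranks count the same orbits. Thus some $\pi p$ is a factor of
$s$, and $MsM\subseteq\pi(MpM)\subseteq\pi(MsM)$. As $\pi$ has finite order, both
inclusions are equalities, whence $MsM=MpM$. Write $s=astb$. Then $s=a^es(tb)^e$
for all $e\ge1$. The powers of $tb$ have a common finite support, so there are
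finitely many of them, and some $(tb)^e$ is idempotent. For this $e$ we get
$s=s(tb)^e\in pM$.

(2) Write $p=sb$ and $s=ap$. Then $s=a^esb^e$ for all $e$, and for large $e$ we
get $p=a^esb^{e+1}=a^esb^e=s$.
\end{proof}

The next lemma is needed only for non-aperiodic monoids. The ternary operation in
its proof plays the role of $xy^{-1}z$ in a group. It is the product of the local
divisor at $y$, see \cite{DK16}.

\begin{lemma}\label{lem:ends}
If $p\in sM\cap Mt$ and $\rk(p)=\rk(s)=\rk(t)$, then
$\mem(p)\subseteq\mem(s)\cup\mem(t)$.
\end{lemma}

\begin{proof}
Let $S=\mem(s)\cup\mem(t)$ and $m(x)=\mem(x)\setminus S$. The set
$H=\{x: xM=sM,\ Mx=Mt\}$ contains $p$ by Lemma~\ref{lem:green}, and it is
preserved by the renamings that fix $S$. For $x,y,z\in H$, write $x=ay$ and
$z=yb$, and put
\[
  [x,y,z]\;=\;az\;=\;xb .
\]
The two expressions show that this element depends on neither $a$ nor $b$. So the
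operation commutes with the renamings that fix $S$, and
$m([x,y,z])\subseteq m(x)\cup m(y)\cup m(z)$. The element $r=[x,y,z]$ is in $H$,
because $rM=ayM=xM$ and $Mr=Myb=Mz$. Moreover,
\[
  [r,z,y]=ay=x\qquad\text{and}\qquad[y,x,r]=yb=z .
\]
Now choose $x\in H$ with $|m(x)|$ maximal. Let $y,z\in H$ be renamed copies of $x$
such that $m(x),m(y),m(z)$ are pairwise disjoint. The last two identities force
$m(x)\subseteq m(r)$ and $m(z)\subseteq m(r)$. Hence $2|m(x)|\le|m(r)|\le|m(x)|$.
So $m(x)$ is empty, and therefore $m(p)$ is empty too.
\end{proof}

\section{Rigidly guarded logics}\label{sec:logic}

\begin{definition}[\cite{CLP15}]
The formulas of \emph{rigidly guarded \MSO} are given by
\[
 \varphi::=a(x)\mid x<y\mid x\in X\mid\neg\varphi\mid\varphi\wedge\varphi\mid
 \exists x\,\varphi\mid\exists X\,\varphi\mid\alpha(x,y)\wedge x\sim y .
\]
Here $a\in A$, and $x\sim y$ says that $x$ and $y$ carry the same data value. The
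\emph{guard} $\alpha$ is a formula of the same logic, with free variables among
$x,y$, that is \emph{rigid}: in every data word, each $x$ satisfies $\alpha(x,y)$
with at most one $y$, and each $y$ with at most one $x$. \emph{Rigidly guarded
\FO} is the fragment without set variables.
\end{definition}

Formulas are invariant under renamings, so a sentence $\varphi$ defines a data
language $L(\varphi)$. We use two classical facts about words over a finite
alphabet.
\begin{itemize}
\item[(B)] A language is regular if and only if it is definable in MSO, and the
translations are effective \cite{Buc60}.
\item[(A)] The syntactic monoid of a language definable in FO with order is
aperiodic. This is the easy half of \cite{Sch65,MP71}.
\end{itemize}

We now count the ways in which the positions of a factor can matter to a formula.
Let $V$ be a finite set of variables containing the free variables of $\varphi$,
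and let $u$ be a data word. A \emph{local valuation} $\mu$ on $u$ gives each set
variable of $V$ a set of positions of $u$. It gives each first-order variable of
$V$ either a position of $u$ or the mark ``outside''. In a word $vuv'$, a
\emph{completion} of $\mu$ adds positions of $v$ and $v'$ to the sets, and places
the outside variables in $v$ or $v'$. Two local valuations on $u$ are
\emph{$\varphi$-equivalent} if they have the same outside variables and, for all
$v,v'$, every completion gives $\varphi$ the same truth value under both.

\begin{lemma}\label{lem:count}
From a rigidly guarded \MSO{} formula $\varphi$ and from $V$, one can compute a
bound on the number of $\varphi$-equivalence classes that holds for all $u$.
\end{lemma}

\begin{proof}
We proceed by induction on $\varphi$. In each case we name a bounded amount of
information about $\mu$ that determines its class.

For an atom $a(x)$, $x<y$ or $x\in X$, it is the set of outside variables,
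together with the truth value of the atom if none of its variables is outside. For
a Boolean combination, it is the tuple of classes for the components. For
$\exists Z\,\psi$, with $Z\notin V$ of either order, it is the set of
$\psi$-classes of the extensions of $\mu$ to local valuations of $V\cup\{Z\}$.
Indeed, a witness for $Z$ splits into a local part and a completion, and the local
part can be exchanged for an equivalent one.

For $\alpha(x,y)\wedge x\sim y$, take the $\alpha$-class of $\mu$ and, if $x$ and
$y$ are both in $u$, the truth value of $x\sim y$. Suppose that $\mu$ and $\mu'$
agree on this information. If $x,y$ are both inside or both outside, then $\mu$
and $\mu'$ are clearly equivalent. So let, say, $x$ be inside and $y$ outside. If
$\mu(x)=\mu'(x)$, the test has the same outcome under both. If
$\mu(x)\ne\mu'(x)$, then no completion satisfies $\alpha$, since it would give $y$
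two different partners. In both cases $\mu$ and $\mu'$ are equivalent.
\end{proof}

Let $\alpha$ be a rigid formula of the logic. A position $x$ of $u$ is
\emph{$\alpha$-exposed} if some word $vuv'$ satisfies $\alpha(x,y)$ or
$\alpha(y,x)$ for some position $y$ outside $u$. This notion depends only on $u$,
since all contexts are allowed.

\begin{corollary}[Crossing bound]\label{cor:cross}
One can compute a number $k_\alpha$ such that every data word has at most
$k_\alpha$ positions that are $\alpha$-exposed.
\end{corollary}

\begin{proof}
An exposed position gives a local valuation, with one variable at that position
and the other outside, that has a completion satisfying $\alpha$. By rigidity,
this valuation is alone in its $\alpha$-class. Apply Lemma~\ref{lem:count}.
\end{proof}

\section{From rigid guards to orbit-finite monoids}\label{sec:l2m}

\begin{theorem}\label{thm:l2m}
For every rigidly guarded \MSO{} sentence $\varphi$, the syntactic monoid of
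$L(\varphi)$ is orbit-finite. It can be computed from $\varphi$, together with the
syntactic morphism and the accepting set. If $\varphi$ is first-order, this monoid
is aperiodic.
\end{theorem}

\begin{proof}
Let $h:\Sigma^*\to M$ be the syntactic morphism. Put $k=1+\sum_\alpha k_\alpha$,
where $\alpha$ ranges over all guards in $\varphi$, including nested ones. Given
a word $u$, let $S$ be the set of values at the positions of $u$ that are exposed
for one of these guards. Then $|S|\le k$. We claim that $S$ supports $h(u)$.

Let $\pi$ fix $S$, and let $v,v'$ be any words. We show by induction that each
subformula of $\varphi$ is satisfied by the same valuations in $vuv'$ and in
$v\,\pi(u)\,v'$. Only the case $\alpha(x,y)\wedge x\sim y$ needs an argument. By
induction, $\alpha$ holds for the same pairs $(x,y)$ in both words. Consider such
a pair. If both positions are in $u$, or neither is, then applying $\pi$ to $u$
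does not affect the test. If exactly one is in $u$, that position is exposed, so
$\pi$ does not change its value. This proves $h(\pi u)=h(u)$, and hence the claim.

Take $C\subseteq D$ of size $4k$. By Lemma~\ref{lem:restr}, $M|_C$ meets every
orbit of $M$ and is the syntactic monoid of $L(\varphi)\cap\Sigma_C^*$. Over the
finite alphabet $\Sigma_C$, the test $x\sim y$ is a Boolean combination of letter
predicates. By (B), $M|_C$ is therefore finite and computable, and the
permutations of $C$ act on it through their action on letters. In particular, $M$
is orbit-finite. If $\varphi$ is first-order, then $M|_C$ is aperiodic by (A).
Since $M|_C$ meets every orbit, $M$ is aperiodic as well.
\end{proof}

The invariant of \cite{CLP15} for formulas with free variables is not needed for
Theorem~\ref{thm:main}, but it follows easily. Write $\ang{w,\bar U}$ for the word
$w$ with sets of positions $\bar U=U_1,\dots,U_m$ marked by $m$ extra bits.
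First-order variables are encoded by singletons. A morphism $h$ on marked words is
\emph{projectable} if $h\ang{w,\bar U}$ and $h\ang{w,\bar U'}$ are equal whenever
they are in the same orbit.

\begin{corollary}[{\cite[Theorem 4.2]{CLP15}}]
For every rigidly guarded \MSO{} formula $\varphi(\bar X)$, one can compute a
projectable morphism into an orbit-finite data monoid that recognizes
$\{\ang{w,\bar U}:w\models\varphi(\bar U)\}$.
\end{corollary}

\begin{proof}
This language is defined by a sentence over $A\times\{0,1\}^m$, so
Theorem~\ref{thm:l2m} applies to its syntactic morphism $g$. Run through the
markings $\bar U$ of $w$ in lexicographic order, as words over $\{0,1\}^m$, and
let $\ell(w)$ list the distinct elements $g\ang{w,\bar U}$ in order of first
appearance. By Lemma~\ref{lem:count}, these lists have computably bounded length.
(The markings that are not local valuations give some first-order variable two
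positions, and they all have the same image.) The list $\ell(uv)$ is obtained by
listing the products $st$, for $s$ in $\ell(u)$ and $t$ in $\ell(v)$, in
lexicographic order and deleting repetitions. Hence
$h\ang{w,\bar U}=(g\ang{w,\bar U},\ell(w))$ is a computable morphism onto an
orbit-finite data monoid. A renaming that maps $h\ang{w,\bar U}$ to
$h\ang{w,\bar U'}$ fixes every entry of $\ell(w)$, including $g\ang{w,\bar U}$. So
the two elements are equal.
\end{proof}

\section{From orbit-finite monoids to rigid guards}\label{sec:m2l}

\begin{theorem}\label{thm:m2l}
Given an orbit-finite data monoid $M$, a morphism $h:\Sigma^*\to M$ and an
equivariant set $F\subseteq M$, one can compute a rigidly guarded \MSO{} sentence
that defines $h^{-1}(F)$. If $M$ is aperiodic, the sentence can be chosen
first-order.
\end{theorem}

We first prove that the sentence exists, and treat effectiveness at the end.
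Throughout this section, ``formula'' and ``definable'' refer to rigidly guarded
\FO{} if $M$ is aperiodic, and to rigidly guarded \MSO{} otherwise.

An \emph{interval} $I=[x,y]$ is a nonempty set of consecutive positions in some
data word, which we leave implicit. We write $h(I)$ for the image of the
corresponding infix, and $\rk(I)$ for $\rk(h(I))$. The empty set of positions is
given rank $0$. Rank is then monotone under inclusion. A \emph{family} is a
collection of intervals, from all data words. It is \emph{definable} if a formula
in the endpoints $x,y$ defines it. It is an \emph{antichain} if, within one word,
no member properly contains another.

The plan is to describe $h(I)$ by pointing at finitely many positions of $I$,
without comparing their values. Comparisons are made only on antichains, where
the crossing bound makes them legal.

\begin{definition}
A \emph{pointer} is a formula $P(x,y,z)$ that selects, for every interval
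$I=[x,y]$, exactly one position $z=P(I)$, which lies in $I$. A \emph{description}
is given by finitely many formulas $\varphi_i(x,y)$ and finitely many pointers
$P_j$. It is the map $\delta$ that sends $I$ to the tuple consisting of the truth
values of the $\varphi_i$ on $I$ and the data values at the positions $P_j(I)$.

A definable family is \emph{tame} if there is a description $\delta$ such that
$\delta(I)=\delta(J)$ implies $h(I)=h(J)$ for all members $I,J$, possibly from
different words. We then say that $\delta$ \emph{determines} $h$ on the family.
\end{definition}

Descriptions are equivariant, and a tuple of descriptions is a description. If
$I\mapsto I'$ is a definable choice of a subinterval, then $I\mapsto\delta(I')$ is
a description. A choice that is specified only on a definable family is extended
by $I'=I$.

\begin{example}
The syntactic monoid of $L_2$ records the first and last values of a nonempty
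word. The family of all intervals is tame, as one can point at the two endpoints.
Yet no formula tells the orbit of $h(I)$ for all $I$. Such a formula would define
$x\sim y$, which contradicts Lemma~\ref{lem:count}.
\end{example}

Let $\cS$ be the family of singletons. Let $\cF\cG$ be the family of intervals
that split into a member of $\cF$ followed by a member of $\cG$.

\begin{lemma}\label{lem:closure}
The family $\cS$ is tame. If $\cF$ and $\cG$ are tame, then so are $\cF\cup\cG$,
$\cF\cG$, and all definable subfamilies of $\cF$.
\end{lemma}

\begin{proof}
For $\cS$, record the letter and point at the only position. For $\cF\cup\cG$, use
both descriptions and a bit for membership in $\cF$. For $\cF\cG$, take the
leftmost valid split and describe its two parts. For a subfamily, keep the same
description.
\end{proof}

The following lemma is the only place where we write a data test.

\begin{lemma}[Testing]\label{lem:test}
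Let $\cF$ be a definable antichain.
\begin{enumerate}
\item For every description $\delta$ and every equivariant set $Y$ of tuples, the
family $\{I\in\cF:\delta(I)\in Y\}$ is definable.
\item If $\cF$ is tame and $X\subseteq M$ is equivariant, then
$\{I\in\cF:h(I)\in X\}$ is definable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The orbit of $\delta(I)$ is given by its bits and by the equalities between
its values. So it suffices to express, for $I\in\cF$ and pointers $P,Q$, that
$P(I)$ and $Q(I)$ carry the same value.

The formula $\alpha(x,y)$ that defines $\cF$ is rigid, because two intervals with
the same left endpoint, or the same right endpoint, are nested. If a member
$[x,y]$ satisfies $x\le z<y$, then $x$ is $\alpha$-exposed in the prefix that ends
at $z$. By Corollary~\ref{cor:cross}, each position $z$ thus lies in at most
$K=k_\alpha+1$ members of $\cF$. Consequently, in the relation
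\[
  \beta(z,z')\;=\;\exists x,y\ \ \alpha(x,y)\wedge P(x,y,z)\wedge Q(x,y,z'),
\]
each position has at most $K$ successors and at most $K$ predecessors. For
$1\le i,j\le K$, let $\beta_{ij}(z,z')$ say that, in the order of positions, $z'$
is the $i$-th $\beta$-successor of $z$ and $z$ is the $j$-th $\beta$-predecessor
of $z'$. These formulas are first-order in $\beta$, they are rigid, and their
disjunction is $\beta$. The required formula is
\[
  \exists z,z'\ \ P(x,y,z)\wedge Q(x,y,z')\wedge
  \bigvee_{i,j}\bigl(\beta_{ij}(z,z')\wedge z\sim z'\bigr).
\]

(2) Let $\delta$ determine $h$ on $\cF$. Apply (1) to the equivariant set
$Y=\{\delta(I):I\in\cF,\ h(I)\in X\}$.
\end{proof}

Let $\cK_n$ be the family of intervals of rank at most $n$.

\begin{lemma}[Inductive statement]\label{lem:ind}
For every $n\ge0$, the family $\cK_n$ is tame.
\end{lemma}

The family $\cK_0$ is empty. So fix $n\ge1$, and assume that $\cK_r$ is tame for
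all $r<n$. The \emph{interior} of $[x,y]$ is the possibly empty set
$\{z:x<z<y\}$. Let $\cE$ be the family of intervals whose interior has rank less
than $n$. Since $\cE=\cS\cup\cS\cS\cup\cS\cK_{n-1}\cS$, this family is tame. Fix a
description $\delta$ that determines $h$ on $\cE$.

\begin{lemma}\label{lem:def}
The family $\cK_n$ is definable.
\end{lemma}

\begin{proof}
For $0\le r<n$, let $\cA_r$ consist of the intervals $[x,y]$, $x<y$, whose
interior has rank at most $r$, while $[x,y-1]$ and $[x+1,y]$ both have rank
greater than $r$. This is a definable subfamily of $\cE$, so it is tame. It is an
antichain, since the interior of an interval that properly contains $[x,y]$
contains $[x,y-1]$ or $[x+1,y]$. The family $\cS$ is also a tame antichain. By
Lemma~\ref{lem:test}, the members of $\cS,\cA_0,\dots,\cA_{n-1}$ of rank greater
than $n$ form a definable family.

We claim that this family includes every minimal interval $I=[x,y]$ of rank
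greater than $n$. Then $\cK_n$ consists of the intervals that contain none of its
members, and the lemma follows.

Assume $x<y$, and let $U$ be the interior of $I$ and $r=\rk(U)$. By minimality,
the ranks of $[x,y-1]$ and $[x+1,y]$ lie between $r$ and $n$. Suppose that
$[x,y-1]$ has rank $r$. Then $U$ is nonempty, and $Mh([x,y-1])=Mh(U)$ by
Lemma~\ref{lem:green}. Multiplying on the right by $h([y,y])$ gives
$Mh(I)=Mh([x+1,y])$. So $\rk(I)\le n$, a contradiction. By symmetry, both ranks
exceed $r$. Hence $r<n$ and $I\in\cA_r$.
\end{proof}

It remains to find a description that determines $h$ on $\cK_n$.

\subsection{The aperiodic case}

For an interval $I$ of rank exactly $n$, let $I'$ be its shortest prefix of rank
$n$, and $I''$ its shortest suffix of rank $n$. Both are definable from $I$, and
both belong to $\cE$. By Lemma~\ref{lem:green}(1),
\[
  h(I)M=h(I')M\qquad\text{and}\qquad Mh(I)=Mh(I'').
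\]
By Lemma~\ref{lem:green}(2), the description $(\delta(I'),\delta(I''))$ therefore
determines $h(I)$. So $\cK_n\setminus\cK_{n-1}$ is tame, and so is $\cK_n$. This
proves Lemma~\ref{lem:ind} for aperiodic $M$.

\subsection{The non-aperiodic case}

Cut each data word into \emph{blocks} from left to right, ending a block as soon
as its rank is at least $n$. A possibly empty remainder of rank less than $n$ is
left over. Every subinterval of a block or of the remainder belongs to $\cE$.
Blocks are definable with one set quantifier. Indeed, their right endpoints form
the unique set $X$ such that, for all $y$,
\[
  y\in X\iff[x,y]\notin\cK_{n-1},
\]
where $x$ follows the last element of $X$ before $y$, or is the first position if
there is no such element.

Let $\cC$ be the definable family of those intervals in $\cK_n$ that are unions of
consecutive blocks. These intervals, and all their blocks, have rank exactly $n$.
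Every member of $\cK_n$ splits into at most three members of $\cE\cup\cC$. By
Lemmas~\ref{lem:closure} and~\ref{lem:def}, it suffices to show that $\cC$ is
tame.

Let $T=\{\delta(I):I\in\cE,\ \rk(I)=n\}$. This is an orbit-finite set of tuples,
and $f(\delta(I))=h(I)$ defines an equivariant function $f:T\to M$ whose values
have rank $n$. Let $\Gamma$ be the finite set of orbits of $T\times T$. For a
nonempty sequence $t_1,\dots,t_m$ in $T$, we call $f(t_1)\cdots f(t_m)$ its
\emph{product}. Its \emph{pattern} is the word in $\Gamma^{m-1}$ that lists the
orbits of the pairs $(t_i,t_{i+1})$.

\begin{lemma}\label{lem:local}
Consider two sequences in $T$ with the same pattern, the same first term and the
same last term. If both products have rank $n$, then they are equal.
\end{lemma}

\begin{proof}
We may assume that the common length $m$ is at least $2$. A \emph{slot} is a data
coordinate of one of the terms $t_1,\dots,t_m$. Link two slots if they hold the
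same value and lie in the same term or in adjacent terms. Call the connected
components \emph{threads}. The threads and the bits of the terms depend only on
the pattern. A thread consists of all occurrences of one value $d$ in a range of
terms $t_i,\dots,t_j$, and $d$ occurs in neither $t_{i-1}$ nor $t_{j+1}$, when
these exist. The thread is \emph{inner} if $1<i$ and $j<m$.

In an inner thread, replace $d$ by a value $e$ that does not occur in the
sequence. This preserves the threads, and it amounts to applying the transposition
$\pi=(d\ e)$ to $t_{i-1},\dots,t_{j+1}$. It thus changes the partial product
$p=f(t_{i-1})\cdots f(t_{j+1})$ into $\pi p$. Now $p$ has rank $n$, since it is a
factor of the whole product and has $f(t_{i-1})$ as a factor. By
Lemma~\ref{lem:ends}, every value in $\mem(p)$ occurs in $t_{i-1}$ or $t_{j+1}$.
Hence $\pi p=p$, and the whole product is unchanged.

Assign to each inner thread its own new value, occurring in neither sequence, and
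make these replacements one at a time in both sequences. The two sequences now
agree on the inner threads. They also agree on the other threads, each of which
meets the first or the last term. So they are identical, and neither product has
changed.
\end{proof}

For $\sigma\in\Gamma^*$, let $R_\sigma\subseteq T\times M\times T$ be the set of
triples (first term, product, last term) of the sequences with pattern $\sigma$.

\begin{lemma}\label{lem:auto}
There are finitely many sets $R_\sigma$, and for each such set $R$ the language
$\{\sigma\in\Gamma^*:R_\sigma=R\}$ is regular.
\end{lemma}

\begin{proof}
Each $R_\sigma$ is an equivariant subset of an orbit-finite set, and there are
finitely many of those. They are the states of a deterministic automaton, because
for $\gamma\in\Gamma$,
\[
  R_{\sigma\gamma}=\{(t,\,s\,f(t''),\,t''):(t,s,t')\in R_\sigma
  \text{ and }(t',t'')\in\gamma\text{ for some }t'\}.\qedhere
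\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ind} in the non-aperiodic case]
Let $I\in\cC$ consist of the blocks $B_1,\dots,B_m$. The sequence
$\delta(B_1),\dots,\delta(B_m)$ has product $h(I)$. Let $\sigma(I)$ be its
pattern, and put
\[
  \delta^+(I)=\bigl(\delta(B_1),\ R_{\sigma(I)},\ \delta(B_m)\bigr).
\]

We first check that $\delta^+$ is a description, with the middle component encoded
by finitely many bits. Identify the positions of the word $\sigma(I)$ with the
right endpoints of $B_1,\dots,B_{m-1}$. The unions of two consecutive blocks form
a definable antichain, on which the pair of $\delta$-values of the two blocks is a
description. By Lemma~\ref{lem:test}(1), the letters of $\sigma(I)$ are therefore
definable. By Lemma~\ref{lem:auto} and (B), the condition $R_\sigma=R$ is
expressed by an ordinary MSO sentence over $\Gamma$. Relativize its quantifiers to
the chosen endpoints, and substitute the definitions of the letters. The resulting
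formula expresses $R_{\sigma(I)}=R$.

Now let $I,J\in\cC$ satisfy $\delta^+(I)=\delta^+(J)=(t,R,t')$. Then
$(t,h(J),t')\in R_{\sigma(J)}=R_{\sigma(I)}$. So some sequence from $t$ to $t'$
with pattern $\sigma(I)$ has product $h(J)$. The blocks of $I$ give another such
sequence, with product $h(I)$. Both products have rank $n$, so $h(I)=h(J)$ by
Lemma~\ref{lem:local}. Thus $\cC$ is tame.
\end{proof}

\subsection{Completing the translation}

\begin{proof}[Proof of Theorem~\ref{thm:m2l}]
Ranks are bounded, so by Lemma~\ref{lem:ind} the family of all intervals is tame.
The intervals that cover a whole word thus form a tame antichain.
Lemma~\ref{lem:test}(2) now gives a sentence that defines the nonempty words of
$L=h^{-1}(F)$. If $L$ contains the empty word, add a disjunct saying that there is
no position.

To compute such a sentence, we search for it. Enumerate all sentences of the
grammar, or all first-order ones if $M$ is aperiodic, ignoring the rigidity
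condition. Starting from the innermost guards, replace each guard $\alpha(x,y)$ by
\[
  \alpha(x,y)\wedge\forall x',y'\ \bigl(\alpha(x',y')\to(x=x'\leftrightarrow y=y')\bigr),
\]
as in \cite{CLP15}. This formula is always rigid, and it is equivalent to $\alpha$
if $\alpha$ is rigid. So we enumerate only rigidly guarded sentences, and we reach
each of them up to equivalence.

For a candidate $\varphi$, we decide whether $L(\varphi)=L$ as follows.
Theorem~\ref{thm:l2m} provides a morphism $g$ that recognizes $L(\varphi)$, and
hence a bound $k\ge1$ on the memories in the image of the morphism $(h,g)$. Take a
finite $C$ with $|C|>k$. By Lemma~\ref{lem:restr}(1), every orbit of this image is
reached by a word over $\Sigma_C$. So $L(\varphi)=L$ if and only if the two
languages agree on $\Sigma_C^*$. That is an equality between two given regular
languages, which is decidable. The search ends because a suitable sentence exists.
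\end{proof}

Theorems~\ref{thm:l2m} and~\ref{thm:m2l} together give Theorem~\ref{thm:main}.

\section{Conclusion}\label{sec:concl}

The crossing bound is what ties rigid guards to orbit-finite monoids. In one
direction, it says that a context can test only boundedly many values of a factor.
In the other, it says that the intervals of a definable antichain overlap only
boundedly, so that any comparison made inside them can be rigidly guarded.

Like the original theorem, our statement makes no claim about complexity, and the
search at the end of Section~\ref{sec:m2l} is not meant to be efficient. We have
also not considered the separate results of \cite{CLP15} on semi-rigid guards and
finite memory automata. Corollary~\ref{cor:cross} fails for such guards, since one
position can then be linked to all the others.

\end{document}
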